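\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\rA}{{\text A}}
\newcommand{\rB}{{\text B}}
\newcommand{\rC}{{\text C}}
\newcommand{\xab}{\chi_{\text{AB}}}
\newcommand{\xbc}{\chi_{\text{BC}}}
\newcommand{\xac}{\chi_{\text{AC}}}
\newcommand{\NL}{N_{\text L}}
\newcommand{\Fdis}{F_{\text{dis}}}
\newcommand{\mlam}{\mu_{\text{lam}}}
\newcommand{\Ndef}{N_{\text{def}}}

\title{The effect of coil asymmetry on ordering in ABC coil-rod-coil
triblock copolymers: exact results for long rods and unequal interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lattice self-consistent field theory of ABC coil-rod-coil triblock
copolymers is studied analytically, with the free energy minimized over all
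morphologies and with unequal interaction parameters. When the rod fraction
$f_\rB$ is close to one, a melt with coils of $a$ and $c$ segments is proved to
order at
$(a-\frac16)\xab+(c-\frac16)\xbc=\ell+O(\sqrt\ell)$, where
$\ell=-\ln(1-f_\rB)$, uniformly in chain length and asymmetry. To leading
order, therefore, asymmetry matters only if $\xab\neq\xbc$. For equal long
coils and equal interactions, a flexible middle block needs an interaction at
least twice as strong to segregate. When the coil lengths are fixed and the
chain length $N$ grows, the right-hand side becomes $\ln(6N)+(a+c)\ln5$ with a
vanishing error, and the ordered phase consists of lamellae with a vanishing
fraction of defects. For every composition, the equilibrium state in a
commensurate box is exactly lamellar once the interaction exceeds a multiple of
the logarithm of the volume. Cylinders, gyroid and core-shell structures can
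thus occupy only bounded ranges of the interaction.

\medskip\noindent
\textbf{Key words:} self-consistent field theory, rod-coil block copolymer,
order-disorder transition
\end{abstract}

\section{Introduction}

In a block copolymer melt, the repulsion between unlike segments can be
relieved only on the scale of a molecule, and ordered microphases result. A
rigid block changes this balance, because it fixes the distance between its two
ends and cannot fill space by deforming. Rod-coil copolymers accordingly have
phase diagrams of their own, and they are used to organize conjugated and
liquid crystalline units in functional materials \cite{Lee2001,Olsen2008}.

In an ABC coil-rod-coil triblock, the two coils may differ both in length and in
their interaction with the rod. For flexible ABA chains, Matsen showed that
unequal end blocks shift the phase boundaries \cite{Matsen2000}. For chains with
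a rod, Xia et al.\ \cite{Xia2010} applied the lattice self-consistent field
theory (SCFT) of references \cite{Leer1988,Chen2006} to three components. Han et
al.\ \cite{Han2017} then varied the coil asymmetry at $N=20$, with three equal
interaction parameters and $f_\rB=0.2$, $0.4$, $0.6$. They found that lamellae
occupy most of the phase diagram and that the effect of asymmetry weakens for
the longest rod. At $f_\rB=0.4$ and nearly equal coils, a stronger interaction
turned lamellae into cylinders. Unequal interactions were left open, and were
later examined numerically for the coil-coil-rod sequence \cite{Han2020}. These
calculations compare solutions obtained from random initial fields, so they do
not exclude other structures or give the dependence on chain length.

Analytical theories have mostly compared selected structures. The layering of
aligned rods by their flexible tails was described by Semenov and Vasilenko
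\cite{Sem1986}. Reenders and ten Brinke developed a Landau expansion for
rod-coil diblocks \cite{Reen2002}, and Osipov et al.\ a molecular theory of
layering in coil-rod-coil melts \cite{Osip2021}. Two ideas from the theory of
flexible copolymers are used below. The first is Semenov's balance between the
contact energy of a short block and its translational entropy \cite{Sem1989}.
The second is superstrong segregation, in which fully stretched blocks form flat
domains \cite{Sem1995}. Proofs that layers are optimal among all structures
exist for certain Ising models \cite{Giul2016} and, recently, for the
Ohta-Kawasaki functional at and near symmetric composition \cite{Regg2026}.
These models contain no chain conformations, and we know of no such proof for a
rod-coil SCFT.

In this work, we bound the free energy of the model of reference \cite{Han2017}
from above and below, without assuming a morphology. The bounds determine the
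order-disorder transition of rod-rich chains, and the equilibrium structure for
short coils or strong interactions. In section~\ref{sec2}, the model is put in
variational form and an inequality for the number of contacts is derived.
Section~\ref{sec3} contains the results, their proofs, and a comparison with
flexible triblocks and with the numerical phase diagrams. Section~\ref{sec4}
concludes.

\section{Theory}\label{sec2}

A periodic simple cubic lattice of side $L$ holds $n$ chains of $N$ segments, so
that $\NL=L^3=nN$. We take $L$ to be a multiple of $2N$. The first
$a\geqslant1$ segments are of type A, the next $b\geqslant2$ of type B, and the
last $c\geqslant1$ of type C. We write
\[
m=a+c,\qquad f=m/N=1-f_\rB,\qquad \ell=\ln(1/f).
\]
A conformation $\gamma=(r_1,\dots,r_N)$ is a nearest-neighbor walk which never
reverses its last step and whose B segments lie on a straight line. There are
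$\Omega=6\cdot5^m$ conformations with a given segment at a given site.

A state $p$ gives the mean number $p_\gamma\geqslant0$ of chains in each
conformation. The density of segment $s$ is
$\phi_s(r)=\sum_{\gamma:\,r_s=r}p_\gamma$, and incompressibility requires
$\sum_s\phi_s(r)=1$. Sums over the blocks give $\phi_\rA,\phi_\rB,\phi_\rC$. In
units of $k_{\text B}T$, the free energy is
\begin{equation}\label{F}
F=\sum_\gamma p_\gamma\ln p_\gamma+E,\qquad
E=\frac16\bigl[\xab\langle\phi_\rA,\phi_\rB\rangle
+\xbc\langle\phi_\rB,\phi_\rC\rangle
+\xac\langle\phi_\rA,\phi_\rC\rangle\bigr],
\end{equation}
where $\langle v,v'\rangle=\sum_r\sum_{r'\sim r}v(r)v'(r')$ and $r'\sim r$
denotes a nearest neighbor. By an equilibrium state we mean a global minimizer
of $F$.

The entropy has infinite slope at $p_\gamma=0$, so a minimizer has all
$p_\gamma>0$. It therefore satisfies
$p_\gamma\propto\exp[-\sum_s\omega_{\beta(s)}(r_s)]$, where $\beta(s)$ is the
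type of segment $s$, $\omega_\beta=\partial E/\partial\phi_\beta+\xi$, and $\xi$
is a Lagrange multiplier. These are the SCFT equations of reference
\cite{Han2017}. On their solutions, $F$ equals the free energy used there up to
a constant.

We vary the largest interaction parameter $\chi$ at fixed ratios
$\xab:\xbc:\xac$, and assume throughout that
\begin{equation}\label{cond}
\xab>0,\qquad \xbc>0,\qquad \xac>|\xab-\xbc|.
\end{equation}
This includes equal interactions, and all positive interactions of which $\xac$
is the largest. The letters $K$ and $\kappa$ denote large and small positive
constants, which may change from line to line. Unless stated otherwise, they
depend only on the ratios.

It is convenient to eliminate $\phi_\rB$. For a pair of functions
$u=(u_\rA,u_\rC)$, put $|u|=|u_\rA|+|u_\rC|$. Substituting
$(\phi_\rA,\phi_\rB,\phi_\rC)=(u_\rA,1-u_\rA-u_\rC,u_\rC)$ gives
\begin{equation}\label{EV}
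E(u)=\sum_r(\xab u_\rA+\xbc u_\rC)-V(u,u),
\end{equation}
where the symmetric bilinear form $V$ is defined by
\[
6V(u,u)=\xab\langle u_\rA,u_\rA\rangle+\xbc\langle u_\rC,u_\rC\rangle
+(\xab+\xbc-\xac)\langle u_\rA,u_\rC\rangle .
\]
It obeys
\begin{equation}\label{Vb}
|V(u,u')|\leqslant\chi\max_r|u'|\sum_r|u|,\qquad
|V(u,u)|\leqslant\chi\sum_r|u|^2 .
\end{equation}

Two states serve as references. The \emph{ideal stack} consists of straight
chains with $p_\gamma=1$, which fill the lattice in layers ABCCBA of period
$2N$. Its free energy per chain is $\mlam=(\xab+\xbc)/6$. The \emph{disordered
state} has $\bar p=1/(N\Omega)$ and $\bar u=(a/N,c/N)$, and
\begin{equation}\label{Fdis}
\Fdis=n(\mu_0-\bar v),\qquad \mu_0=a\xab+c\xbc-\ln(N\Omega),\qquad
\bar v=V(\bar u,\bar u)/n ,
\end{equation}
with $|\bar v|\leqslant\chi mf$. The energy that a chain gains when both coils
leave a pure B matrix for the ideal stack is
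\begin{equation}\label{Theta}
\Theta=\Bigl(a-\frac16\Bigr)\xab+\Bigl(c-\frac16\Bigr)\xbc,\qquad
\kappa\chi m\leqslant\Theta\leqslant\chi m .
\end{equation}

Let $h(x|y)=x\ln(x/y)-x+y$ and $H=\sum_\gamma h(p_\gamma|\bar p)\geqslant0$. For
any state, with $u=(\phi_\rA,\phi_\rC)$,
\begin{equation}\label{HV}
F-\Fdis=H-V(u-\bar u,u-\bar u).
\end{equation}
The last term is proportional to $\chi$. Hence there is a value $\chi_{\text t}$
below which the disordered state is the only equilibrium state, and above which
it is not an equilibrium state. This is the order-disorder transition, and
$\Theta_{\text t}$ is the corresponding value of $\Theta$. We shall use the
elementary inequalities
\begin{equation}\label{h}
\sum_ih(x_i|y_i)\geqslant h\Bigl(\sum_ix_i\Big|\sum_iy_i\Bigr),\qquad
h(x|y)\geqslant\frac{(x-y)^2}{2\max(x,y)} .
\end{equation}
The first of them gives $H\geqslant\sum_rh(\phi_s(r)|1/N)$ for every $s$.

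In a real configuration, every junction bond is an unlike contact. In a mean
field this is not evident, since a bond of small weight $j$ contributes only
$j^2$ to the energy. The next lemma shows that the count holds nevertheless. Put
$I(v)=\langle v,1-v\rangle$.

\begin{lemma}\label{contact}
Let $0\leqslant v\leqslant1$. Let $j(r,r')\geqslant0$ be defined on ordered
pairs of neighbors, with $\sum_{r'}j(r,r')\leqslant v(r)$ and
$\sum_{r'}j(r',r)\leqslant1-v(r)$. Define
\[
e(r)=\sum_{r'\sim r}\bigl\{v(r)[1-v(r')]+v(r')[1-v(r)]-j(r,r')-j(r',r)\bigr\},
\]
so that $\sum_re(r)=2[I(v)-\sum j]$. Then $e(r)\geqslant\min[v(r),1-v(r)]$. If
$v(r)\geqslant\frac12$, then also $e(r)\geqslant1-v(r')-j(r,r')$ for each
$r'\sim r$.
\end{lemma}

\begin{proof}
Let $v(r)=1-\nu$ with $\nu\leqslant\frac12$. Put
$J=\sum_{r'}j(r,r')\leqslant1$ and $y(r')=1-v(r')-j(r,r')\in[0,1]$. Then
\[
e(r)\geqslant6\nu+(1-2\nu)\Bigl[J+\sum_{r'}y(r')\Bigr]-J-\nu
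\geqslant3\nu+(1-2\nu)\sum_{r'}y(r'),
\]
which gives both claims. If $v(r)<\frac12$, replace $v$ by $1-v$ and exchange
the arguments of $j$.
\end{proof}

Lowering $\xac$ to $\min(\xac,\xab+\xbc)$ does not raise $E$. By \eqref{cond},
the parameters then have the form $\chi_{\alpha\beta}=g_\alpha+g_\beta$ with
$g_\rA,g_\rC>0$ and $g_\rB\geqslant0$. Therefore,
\[
6E(u)\geqslant g_\rA I(u_\rA)+g_\rB I(u_\rA+u_\rC)+g_\rC I(u_\rC).
\]
Let $u$ be the density of any part of the coil segments of a state. Let $J_\rA$
and $J_\rC$ be the total weights, within this part, of the segments $a$ and
$a+b+1$, which are bonded to the rod. We apply lemma~\ref{contact} to each of
the three terms, with $j$ the weight of the junction bonds, directed from coil
to rod. This gives
\begin{equation}\label{energy}
E(u)\geqslant\frac{\xab J_\rA+\xbc J_\rC}{6}+\kappa\chi W,\qquad
W=I(u_\rA)-J_\rA+I(u_\rC)-J_\rC\geqslant0 .
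\end{equation}
The quantity $W$ counts the contacts in excess of the junction bonds.

\section{Result and discussion}\label{sec3}

We first treat rod-rich chains with coils of any length, then the structure of
the ordered phase, and finally a flexible middle block.

\begin{result}\label{R1}
For $f\leqslant1/K$ and all $a$, $c$, $N$ and $L$, the order-disorder transition
is discontinuous and
\begin{equation}\label{odt}
\ell-\ln\ell-K\leqslant\Theta_{\text t}\leqslant\ell+K\sqrt\ell .
\end{equation}
For $\Theta>\ell$, every equilibrium state satisfies
\begin{equation}\label{drop}
0\leqslant\frac{E/n-\mlam}{\Theta}\leqslant\frac{K\sqrt\Theta}{\Theta-\ell}.
\end{equation}
\end{result}

For equal interactions, \eqref{odt} reads
\begin{equation}\label{equal}
\chi_{\text t}N=\frac{-\ln(1-f_\rB)}{1-f_\rB-1/(3N)}
\bigl[1+O(\ell^{-1/2})\bigr],
\end{equation}
whatever the ratio $f_\rA/f_\rC$. The estimate is uniform in $N$, so it includes
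the usual limit of long chains at fixed $\chi N$. For unequal interactions,
\[
\Theta=\Bigl(\frac m2-\frac16\Bigr)(\xab+\xbc)+\frac12(a-c)(\xab-\xbc).
\]
To leading order, the asymmetry of the lengths acts only through its product
with the asymmetry of the interactions, and $\xac$ drops out. The ratio in
\eqref{drop} is $1+O(f)$ in the disordered state and $O(\ell^{-1/2})$ once
$\Theta/\ell$ exceeds one by a fixed amount. Nearly all the removable contact
energy is thus lost in a relatively narrow range of $\chi$.

\begin{proof}[Proof of the lower bound]
We separate the sites rich in coil from the others. Let
$f\leqslant\eta\leqslant1$ and $D=\{r:|u(r)|>\eta\}$. Give an A segment the
weight $k_s=\xab$ and a C segment the weight $k_s=\xbc$, multiplied by $\frac56$
for $s=a$ and $s=a+b+1$. Then $\sum_sk_s=\Theta$, and
$G(r)=\sum_sk_s\phi_s(r)\geqslant\kappa\chi|u(r)|$.

Write $u-\bar u=u1_D+\delta$, where $|\delta|\leqslant2\eta$ everywhere and
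$|\delta|=f$ on $D$. By \eqref{EV} and \eqref{energy},
$V(u1_D,u1_D)\leqslant\sum_DG$. The other terms are bounded by \eqref{Vb} and
$f^2|D|\leqslant\eta\sum_D|u|$, with the result
\[
V(u-\bar u,u-\bar u)\leqslant(1+K\eta)\sum_{r\in D}G
+\chi\sum_{r\notin D}|u-\bar u|^2 .
\]
For the entropy we use $\Theta H\geqslant\sum_r\sum_sk_sh(\phi_s|1/N)$. By
\eqref{h}, the inner sum is at least
$h(G|\Theta/N)\geqslant G[\ln(\eta/f)-K]$ on $D$, and at least
$\kappa\chi|u-\bar u|^2/\eta$ elsewhere. Equation \eqref{HV} now gives
\[
\Theta(F-\Fdis)\geqslant
\Bigl[\ln\frac\eta f-K-\Theta(1+K\eta)\Bigr]\sum_{r\in D}G
+\chi\Bigl[\frac\kappa\eta-\Theta\Bigr]\sum_{r\notin D}|u-\bar u|^2 .
\]
Choose $\eta=\kappa/(3\ell)$, which exceeds $2f$ for small $f$. The second
bracket is positive for $\Theta\leqslant2\ell$, and the first for
$\Theta\leqslant\ell-\ln\ell-K$. This proves the lower bound. It also shows that
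for $\Theta\leqslant2\ell$, any state with $F<\Fdis$ has a site where
$|u|>\eta>2f$. Together with the upper bound proved next, this makes the
transition discontinuous.
\end{proof}

The ideal stack is a poor trial state for long coils, because stretching them
costs $m\ln5$. We use instead layers that are nearly parallel to the rods. For
an integer $M\geqslant1$, put $w=M^2$ and $t(x,y,z)=x+z+My$. A coil can advance
by one unit of $t$ per step with little stretching. To keep the density exactly
uniform, we need its deviations from this mean motion to have the same law at
every segment.

\begin{lemma}\label{walk}
There are random non-reversing steps $d_1,\dots,d_m$, with Shannon entropy at
least $m\ln5-Km/w$, and random integers $Z_0,\dots,Z_m\in[-w,w]$, all with the
same symmetric law, such that $Z_i-Z_{i-1}=t(d_i)-1$.
\end{lemma}

\begin{proof}
For the free non-reversing walk, the position plus one quarter of the last step
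is a martingale with bounded increments. The time average of its conditional
covariance converges to a positive multiple of the identity, so the walk
converges to Brownian motion under diffusive scaling \cite{Hall1980}. Over $w$
steps, $(Z_i-Z_0)/w$ therefore converges, as $M\to\infty$, to a Brownian motion
with drift $-1$ on a unit time interval. With positive probability this motion
stays in $(-\frac12,\frac12)$ and ends with a prescribed sign.

Hence there is an absolute constant $\pi_0>0$ with the following property. From
any $|Z_0|\leqslant w/2$ and any preceding step, the walk keeps $|Z|\leqslant w$
for $w$ steps and ends with $|Z|\leqslant w/2$ with probability at least
$\pi_0$. For the finitely many small $M$, this follows by taking all steps along
$+x$ or all along $+z$, which leaves $Z$ unchanged.

Let $T$ be the matrix on the pairs $(Z,d)$ with $|Z|\leqslant w$ whose entries
are $\frac15$ for allowed steps and zero otherwise. Its spectral radius
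satisfies $\lambda\geqslant\pi_0^{1/w}$. Restrict $T$ to an irreducible block
with this radius, and let $\psi$ be its positive right eigenvector. In the
stationary Markov chain with transition probabilities
$T_{ik}\psi_k/(\lambda\psi_i)$, the entropy per step is $\ln5+\ln\lambda$,
because the terms $\ln\psi$ cancel on average. Finally, with probability
$\frac12$, replace $(d_i,Z_i)$ by $(d_{m+1-i},-Z_{m-i})$. This preserves the
recurrence, makes the law of $Z_i$ symmetric, and does not lower the entropy.
\end{proof}

\begin{proof}[Proof of the upper bound and of \eqref{drop}]
Insert $b-1$ steps along $+x$ between $d_a$ and $d_{a+1}$. If a junction step
points along $-x$, exchange $x$ and $z$ throughout that coil. This gives an
allowed shape, leaves $t$ unchanged, and loses at most $\ln4$ of entropy. Let
$U$ be independent and uniform on $\{-w,\dots,w\}$, and assume $w<N$. Place
$r_1$ uniformly on the $\NL/(2N)$ sites where $t\equiv1+Z_0+U\pmod{2N}$. Half of
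the chains follow this law. The other half follow its image under an inversion
of the lattice that sends $t$ to $1-t$.

Let $\zeta$ have the symmetric law of $Z_0+U$. In the two families, $t(r_s)$ is
distributed as $s+\zeta$ and as $1-s+\zeta$. The numbers $s$ and $1-s$ run once
through all residues modulo $2N$, so the total density is exactly one. The
composition is that of the ideal stack as a function of $t$, averaged over
shifts $|\zeta|\leqslant2w$. Neighbors differ in $t$ by at most $w$, so only
$Kwn$ sites contribute to $E$, and $E\leqslant K\chi wn$. Moreover,
\[
\frac1n\sum_\gamma p_\gamma\ln p_\gamma
\leqslant\ln\frac8{2w+1}-m\ln5+\frac{Km}w
\leqslant-\ln(N\Omega)+\ell+K\Bigl(1+\frac mw\Bigr).
\]

Let $\Theta\geqslant1$. If $m\geqslant\sqrt\Theta$, choose $M$ with
$m/\sqrt\Theta\leqslant w\leqslant4m/\sqrt\Theta$; then $w<N$ for small $f$. If
$m<\sqrt\Theta$, use the ideal stack and $\ln(N\Omega)=\ell+\ln(6m)+m\ln5$. In
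both cases,
\begin{equation}\label{upper}
\min F/n\leqslant-\ln(N\Omega)+\mlam+\ell+K\sqrt\Theta .
\end{equation}
By \eqref{Fdis}, $\Fdis/n\geqslant-\ln(N\Omega)+\mlam+(1-Kf)\Theta$. Comparison
of the two bounds completes the proof of \eqref{odt}.

Now let $p$ be an equilibrium state at $\Theta>\ell$. At the weaker interaction
$\Theta'=\ell-\ln\ell-K$, its free energy is at least that of the disordered
state. Subtracting this inequality from \eqref{upper} cancels the entropy and
leaves $(1-\Theta'/\Theta)(E/n-\mlam)\leqslant K\sqrt\Theta$. Together with
\eqref{energy}, this gives \eqref{drop}.
\end{proof}

We turn to the structure of the ordered phase. A straight conformation has six
\emph{partners}, which are its neighbors in an ideal stack. They are its four
sideways translates and its mirror images beyond the A end and the C end. Let
$\Gamma$ be the set of straight conformations with $p_\gamma>\frac12$. Its
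members cannot overlap. We count the defects of lamellar order by
\[
\Ndef(p)=\sum_{\gamma\notin\Gamma}p_\gamma+\sum_{\gamma\in\Gamma}(1-p_\gamma)
+\#\{\gamma\in\Gamma:\text{a partner of $\gamma$ is not in }\Gamma\},
\]
which vanishes only for an ideal stack. Put
$\Delta=\mu_0-\mlam=\Theta-\ln(N\Omega)$.

\begin{result}\label{R2}
With constants that depend on $a$, $c$ and the interaction ratios, but not on
$b$ or $L$, the following statements hold.
\begin{enumerate}
\item[(i)] As $N\to\infty$,
\begin{equation}\label{sharp}
\Theta_{\text t}=\ln(6N)+(a+c)\ln5+O(N^{-\kappa}).
\end{equation}
\item[(ii)] For any $b\geqslant2$, if $\chi\geqslant K$ and $\Delta>0$, every
equilibrium state has $\Ndef/n\leqslant K(1+1/\Delta)\exp(-\kappa\chi)$.
\item[(iii)] For any $b\geqslant2$, if $\chi\geqslant K\ln\NL$, every
equilibrium state is exactly lamellar. Its densities depend on one Cartesian
coordinate, have period $2N$, and form mirror-symmetric layers ABCCBA.
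\end{enumerate}
\end{result}

Since $\Delta>0$ implies $\chi\geqslant\kappa\ln N$, parts (i) and (ii) cover
all interaction strengths for long rods, apart from a window around $\Delta=0$
that shrinks as a power of $N$. Below this window the melt is exactly
disordered. Above it, all but a vanishing fraction of the chains are straight
and surrounded by their six partners.

Until the end of the proof of result~\ref{R2}, the constants may depend on $a$
and $c$. The main step is a condition of the Peierls type, which says that every
defect is paid for by excess contacts.

\begin{lemma}\label{rigid}
Let $q$ be the restriction of a state to any set of conformations, and let $W$
be the excess \eqref{energy} of its coil densities $u$. Then
$\Ndef(q)\leqslant KW$.
\end{lemma}

\begin{proof}
Let $e$ be the sum of the functions of lemma~\ref{contact} for $u_\rA$ and
$u_\rC$. Let $\epsilon(r)$ be the sum of $e$ over the sites within $m+1$ steps
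of $r$, so that $\sum_r\epsilon(r)\leqslant KW$. Call $r$ \emph{clean} if
$\epsilon(r)\leqslant\epsilon_0$, where $\epsilon_0<\frac12$ is a small
constant. At most $KW$ sites are not clean. For a unit vector $d$, call $(r,d)$
an A \emph{face} if $u_\rA(r)\geqslant\frac12>u_\rA(r-d)$. By
lemma~\ref{contact}, the weight of junction bonds across a face is
\begin{equation}\label{face}
j(r,r-d)\geqslant1-e(r)-e(r-d).
\end{equation}
C faces are defined and treated in the same way.

\emph{Faces are flat.} Let $(r,d)$ be a face with $r$ clean. The junction weight
leaving or entering a site is at most one. By \eqref{face}, two faces near $r$
can therefore share neither their inner nor their outer site. For $d'\perp d$,
this forces $u_\rA(r+d')\geqslant\frac12>u_\rA(r+d'-d)$. By repetition, all
sideways translates of the face by at most $m$ steps are faces.

\emph{Chains at a flat face are straight.} For a face $(r',d)$ of this patch,
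let $1-\delta_k(r')$ be the weight of the chains whose segments
$a+1,a,\dots,a+1-k$ lie at $r'-d,r',\dots,r'+(k-1)d$. By \eqref{face},
$\delta_1\leqslant\epsilon(r)$. Such a chain cannot step back. If it steps
sideways, it enters a site where segment $a+1-k$ leaves only the room
$\delta_k(r'+d')$. Hence
\[
\delta_{k+1}(r')\leqslant\delta_k(r')+\sum_{d'\perp d}\delta_k(r'+d'),
\qquad\text{so that}\qquad \delta_a(r)\leqslant5^{a-1}\epsilon(r).
\]
For the same reason, the first rod bond points sideways with weight at most
$4\epsilon(r)$. Thus the chains that cross the face with the A coil and the rod
on one line have weight at least $1-K\epsilon(r)$.

Call a conformation \emph{regular} if each of its two junction bonds crosses a
face of the corresponding type, with the coil segment on a clean inner site. By
the first bound of lemma~\ref{contact} and the count of unclean sites, the
irregular conformations have total weight at most $KW$. By the preceding
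paragraph, so do the regular ones that are not straight.

Let $\gamma$ be regular and straight, with inner sites $r$ and $r'$. The chains
that agree with $\gamma$ on A and B have weight at least $1-K\epsilon(r)$. Those
that agree with it on B and C have weight at least $1-K\epsilon(r')$. Both
families pass through the same rod sites, so their union has weight at most one.
Their intersection is $\gamma$, and hence
$q_\gamma\geqslant1-K[\epsilon(r)+\epsilon(r')]>\frac12$ for small $\epsilon_0$.
Also, $\Gamma$ has at most $KW$ irregular members, since each weighs more than
$\frac12$. The first two terms of $\Ndef$ are thus at most $KW$.

\emph{Partners are present.} By flatness, a sideways translate of a regular
$\gamma\in\Gamma$ is regular, and so belongs to $\Gamma$, unless one of its two
inner sites is not clean. All but $KW$ members of $\Gamma$ therefore have their
four translates in $\Gamma$.

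Let $x$ be the A end of a regular $\gamma\in\Gamma$, and let $x+d$ be the next
site beyond it. If $u_\rA(x+d)<\frac12$, then by \eqref{face} other chains put
weight greater than $\frac12$ on $x$, which is impossible. So
$u_\rA(x+d)\geqslant\frac12$. With at most $KW$ exceptions, $x+d$ then carries
an A segment of some $\gamma'\in\Gamma$ whose four translates are in $\Gamma$.
If $\gamma'$ were perpendicular to $d$, its translate by $-d$ would overlap
$\gamma$. It is therefore collinear with $\gamma$ and ends at $x+d$, so it is
the mirror image. The C end is treated likewise.
\end{proof}

\begin{proof}[Proof of result~\ref{R2}]
Let $\chi\geqslant1$, $\eta\leqslant\frac12$ and $D=\{r:|u(r)|>\eta\}$. Call a
conformation \emph{bound} if one of its coil segments lies in $D$, and
\emph{dissolved} otherwise. The two classes have total weights $n_{\text b}$,
$n_{\text d}$ and coil densities $u^{\text b}$, $u^{\text d}$. Then
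$|u^{\text d}|\leqslant\eta$, $|D|\leqslant mn_{\text b}/\eta$, and all members
of $\Gamma$ are bound. Let $W$ be the excess of $u^{\text b}$. Equations
\eqref{EV}, \eqref{Vb} and \eqref{energy} give
\[
E\geqslant n_{\text b}\mlam+\kappa\chi W+n_{\text d}(a\xab+c\xbc)
-K\chi\eta n_{\text b}-V(u^{\text d},u^{\text d}).
\]

For the entropy we use $x\ln x\geqslant x-1$ and
$x\ln x\geqslant x\ln\theta-\theta$, valid for any $\theta>0$. There are at most
$m\Omega|D|\leqslant Kn_{\text b}/\eta$ bound conformations. Apply the first
inequality on $\Gamma$, and the second, with $\theta=\eta^2$, to the other bound
conformations. Lemma~\ref{rigid} gives
\[
\sum_{\text{bound}}p_\gamma\ln p_\gamma\geqslant-KW\ln(1/\eta)-K\eta n_{\text b}.
\]
Let $\rho(r)$ be the density of all segments of the dissolved chains. There are
$N\Omega$ pairs $(\gamma,s)$ with $r_s=r$, so Jensen's inequality gives
\[
\sum_{\text{dissolved}}p_\gamma\ln p_\gamma\geqslant
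-n_{\text d}\ln(N\Omega)+\frac1N\sum_r\rho\ln\rho .
\]
On the sites not covered by $\Gamma$, $1-\rho$ is the density of the other bound
chains, and its sum is at most $KNW$. There we use the first inequality. At most
$2Nn_{\text b}$ sites are covered by $\Gamma$, and on them
$\sum\rho\leqslant N\sum_\Gamma(1-p_\gamma)\leqslant KNW$. There we use the
second inequality with $\theta=\eta$. The last term is therefore also at least
$-KW\ln(1/\eta)-K\eta n_{\text b}$.

Choose $\eta=\exp(-\kappa_1\chi)$, with $\kappa_1$ so small that the terms
$KW\ln(1/\eta)$ use at most half of $\kappa\chi W$. For $\chi\geqslant K$, every
state then satisfies
\begin{equation}\label{main}
F\geqslant n_{\text b}\mlam+n_{\text d}\mu_0+\kappa\chi W
-K\chi\eta n_{\text b}-V(u^{\text d},u^{\text d}).
\end{equation}

\emph{Part (ii).} An equilibrium state has $F\leqslant n\mlam$, and
$|V(u^{\text d},u^{\text d})|\leqslant\chi\eta mn$. Hence
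$n_{\text d}\Delta+\kappa\chi W\leqslant K\chi\eta n$. The claim follows from
$\Ndef\leqslant n_{\text d}+KW$.

\emph{Part (i).} For $|\Delta|\leqslant1$ and large $N$, we have
$\kappa\ln N\leqslant\chi\leqslant K\ln N$. We may thus take $\kappa_1$ so small
that $f\leqslant N^{-1/2}\leqslant\eta\leqslant N^{-\kappa}$. The ideal stack
lies below the disordered state when $\Delta>\bar v$, and
$|\bar v|\leqslant K\ln N/N$. This gives the upper bound in \eqref{sharp}.

For the lower bound, put $\delta=u^{\text d}-\bar u$. Then
$V(u^{\text d},u^{\text d})=V(\delta,\delta)+(n-2n_{\text b})\bar v$, and
\eqref{main} becomes
\begin{equation}\label{low}
F-\Fdis\geqslant n_{\text b}(-\Delta-K\chi\eta)-\chi\sum_r|\delta|^2 .
\end{equation}
By \eqref{h}, $\sum_{r\notin D}|u-\bar u|^2\leqslant K\eta H$. On $D$ we have
$|\delta|=f\leqslant\eta$, and elsewhere
$|\delta|^2\leqslant2|u-\bar u|^2+2\eta|u^{\text b}|$. Hence
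$\sum_r|\delta|^2\leqslant K\eta(n_{\text b}+H)$. In equilibrium
$F\leqslant\Fdis$, so \eqref{HV} gives
\[
H\leqslant\chi\sum_r|u-\bar u|^2\leqslant K\chi(n_{\text b}+\eta H).
\]
As $\chi\eta\to0$, it follows that $H\leqslant K\chi n_{\text b}$. Equation
\eqref{low} now yields $0\geqslant n_{\text b}(-\Delta-K\chi^2\eta)$. If
$\Delta<-K\chi^2\eta$, then $n_{\text b}=0$, hence $H=0$, and the state is
disordered. This proves \eqref{sharp}.

\emph{Part (iii).} For $\chi\geqslant K\ln\NL$ we have $\Delta\geqslant1$. By
part (ii), $\Ndef\leqslant\sigma$, where
$\sigma=K\NL\exp(-\kappa\chi)<\frac12$. So $\Gamma$ is not empty and contains
all the partners of its members, which makes it an ideal stack. At every site,
the two minority species have densities at most $\sigma$.

Let $\tilde p$ be the average of $p$ over the lattice symmetries of this stack.
It is a state with the same bound on the minority densities. Since $\tilde p$ is
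invariant,
\[
F[p]-F[\tilde p]=\sum_\gamma h(p_\gamma|\tilde p_\gamma)
-V(u-\tilde u,u-\tilde u).
\]
Let $S$ be the sum of $(\phi_\beta-\tilde\phi_\beta)^2$ over all sites and their
minority species. By \eqref{h}, the first term is at least $S/(2N\sigma)$. By
incompressibility and \eqref{Vb}, $|V(u-\tilde u,u-\tilde u)|\leqslant K\chi S$.
If the constant in $\chi\geqslant K\ln\NL$ is large enough, then
$1/(2N\sigma)>K\chi$, and minimality forces $S=0$. The first term must then
vanish too, so $p=\tilde p$.
\end{proof}

Part (iii) applies to the $80^3$ lattice with $N=20$ used in reference
\cite{Han2017}, for every composition studied there. Counting a junction bond as
part of the rod would only change $\Omega$ in this proof. The cylinders found at
$f_\rB=0.4$ for $\chi N\geqslant14$ are consequently an intermediate phase, and
lamellae must reappear at stronger interactions. The same holds for the micelles
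and the core-shell hexagonal lattice at $f_\rB=0.2$. Some condition like
\eqref{cond} is necessary. For $\xab=\xbc$ it reduces to $\xac>0$, and for
$\xac<0$ the polar stack ABCABC has a lower energy than ABCCBA.

Finally, we examine the role of rigidity. In \eqref{odt}, the energies of both
coils are set against a single logarithm. The reason is that a rod with one end
in an A layer can place its other end in a C layer without paying a second
logarithm. With a flexible middle block, each coil has to pay its own.

\begin{result}\label{R3}
Let the B block be a non-reversing walk instead of a rod, and let
$0<\varepsilon<1$. If $f$ is small enough, depending only on $\varepsilon$ and
the interaction ratios, and if $\max(a\xab,c\xbc)\leqslant(1-\varepsilon)\ell$,
then every equilibrium state has $E\geqslant E(\bar u)-Kn/\varepsilon$.
\end{result}

\begin{proof}
Equation \eqref{HV} still holds, with $\bar p$ uniform on the new set of
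conformations. We have $\chi m\leqslant K\ell$, and in equilibrium
$H\leqslant E(\bar u)-E\leqslant K\ell n$. Let $P$ and $\bar P$ denote averages
over one chain in the states $p$ and $\bar p$. For any function $X(\gamma)$, the
Gibbs inequality reads $P(X)\leqslant H/n+\ln\bar P(\exp X)$.

We measure distances in the periodically repeated lattice. Call a chain
\emph{compact} if it stays within $R=\ell\sqrt N$ of $r_1$. Azuma's Gaussian
tail bound \cite{Azuma1967}, applied to the martingale of lemma~\ref{walk},
gives $\bar P(\text{not compact})\leqslant K\exp(-\kappa\ell^2)$. Taking for $X$
the indicator of this event times $\kappa\ell^2$, we obtain
$P(\text{not compact})\leqslant K/\ell$.

Let $u'$ be the coil density of the compact chains, and let
$D=\{r:|u'(r)|>1/\ell\}$. The compact chains that meet a ball of radius $2R$ lie
in a ball of radius $4R$. By incompressibility, their weight is at most
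$KR^3/N$. The smaller ball therefore contains at most $Kf\ell R^3$ sites of $D$.

Under $\bar P$, the vector from an A segment $s$ to a C segment $s'$ takes any
given value with probability at most $KN^{-3/2}$. To see this, condition on the
axes of the steps. The signs of the maximal straight runs are then independent
and fair. Each axis has at least $\kappa N$ runs, except with exponentially
small probability. A sum of $k$ non-zero terms with independent fair signs takes
any given value with probability at most $Kk^{-1/2}$ \cite{Erdos1945}, and we
apply this to each coordinate. It follows that
\[
\bar P(r_s\in D)=\bar P(r_{s'}\in D)\leqslant f\ell,\qquad
\bar P(\text{compact},\ r_s\in D,\ r_{s'}\in D)\leqslant Kf^2\ell^5 .
\]
Take $X=(\ell-3\ln\ell)[1_D(r_s)+1_D(r_{s'})]$ on compact chains and $X=0$
otherwise. Then $\bar P(\exp X)\leqslant K$. Let $x_\rA$ and $x_\rC$ be the
fractions of the A and C segments that lie in $D$ and belong to compact chains.
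Averaging over $s$ and $s'$ gives
\[
H/n\geqslant(\ell-3\ln\ell)(x_\rA+x_\rC)-K .
\]
By \eqref{Vb}, replacing $u$ by $u'1_D$ changes $V(u,u)$ by at most $Kn$, and
$|V(\bar u,\bar u)|\leqslant Kn$. Since $E(u'1_D)\geqslant0$, equation
\eqref{EV} gives
\[
[E(\bar u)-E]/n\leqslant a\xab x_\rA+c\xbc x_\rC+K
\leqslant(1-\varepsilon)\ell(x_\rA+x_\rC)+K .
\]
The condition $H\leqslant E(\bar u)-E$ now implies
$x_\rA+x_\rC\leqslant K/(\varepsilon\ell)$, and the claim follows.
\end{proof}

For $a=c$ and equal interactions, the flexible melt thus keeps almost all of its
contact energy, which is of order $\ell$ per chain, until $a\chi\simeq\ell$. The
coil-rod-coil melt segregates already at $(2a-\frac13)\chi\simeq\ell$. As
$f\to0$, rigidity lowers the interaction needed for segregation by a factor of
at least $2-1/(3a)$.

\section{Conclusion and summary}\label{sec4}

The lattice SCFT of ABC coil-rod-coil triblock copolymers has been analyzed by
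free energy bounds that hold for all morphologies and all interactions obeying
\eqref{cond}. When $f_\rB$ is close to one, the order-disorder transition is
given by \eqref{odt} for coils of any length. The weakening of the asymmetry
effect seen numerically in reference \cite{Han2017} then has an exact
counterpart: for $\xab=\xbc$, the transition is asymptotically independent of
the asymmetry. For $\xab\neq\xbc$, the asymmetry survives in the term
$(a-c)(\xab-\xbc)$. When the coils have fixed lengths and the rod is long, the
transition is located with vanishing error, and the ordered phase is lamellar up
to a vanishing fraction of defects. When the interaction is strong enough, exact
lamellae are the only equilibrium structure at every composition.

These results are asymptotic, and the constants have not been optimized. They do
not locate the phase boundaries at $N=20$ and moderate $\chi N$, and they do not
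identify the first ordered phase of chains with long coils. Exact periodicity is
proved only for $\chi\geqslant K\ln\NL$, whereas the other statements are
uniform in the volume. The argument also relies on the finite number of rod
directions. For rods that rotate continuously, confining the second end costs
orientational entropy, and that case remains open.

\end{document}
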